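# A seven-rule proof of the complexity of constrained abductive explanations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroprese, Trubitsyna, Truszczyński and Zumpano showed that, for stratified abductive logic programs, recognizing a constrained explanation is coNP-complete and deciding whether one exists is $\Sigma_2^P$-complete. They obtain hardness for three classes of theories by separate reductions. We derive all six lower bounds from one reduction, which uses a fixed non-recursive Horn program with seven rules and two short lemmas. One further lemma makes the observation a single fixed atom in each class. The reduction also shows that the published tractability theorem for non-recursive Horn programs needs a bound on the size of the observation, unless P = NP.

## 1. The theorem and its history

### Definitions

We follow [1]. The language has infinitely many constants and no function symbols. A *setting* consists of:

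- a finite set $\mathcal A$ of *abducible predicates*, whose ground atoms are called *abducibles*;
- a finite stratified program $R$ with no abducible predicate in a rule head;
- a finite set $\mathcal C$ of first-order sentences, the *integrity constraints*.

The setting is fixed. The input consists of a finite set $B$ of abducibles and an *observation* $O$, which is a finite set of non-abducible ground atoms.

An *explanation* is a pair $(E,F)$ of disjoint finite sets of abducibles, with $F\subseteq B$, such that the unique stable model of $R\cup((B\cup E)\setminus F)$ contains $O$ and satisfies $\mathcal C$.

Let $\xi$ be a constant not occurring in $R,\mathcal C,B,O,E$. A *replacement* of $E$ is obtained by choosing one constant and changing a nonempty set of its occurrences in $E$ to $\xi$. An explanation $(E,F)$ is *constrained* if there is no replacement $E'$ of $E$ for which $(E',F)$ is an explanation. In the terminology of [1], its degree of arbitrariness is 0.

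There are two decision problems.

- **Check:** given $B$, $O$ and $(E,F)$, is $(E,F)$ a constrained explanation?
- **Exist:** given $B$ and $O$, is there a constrained explanation?

The main result of [1], stated there as Theorems 3–6, is the following.

**Theorem 1.**

(a) *In every setting, Check is in coNP and Exist is in $\Sigma_2^P$.*

(b) *Each of the following classes contains a setting in which Check is coNP-complete and Exist is $\Sigma_2^P$-complete:*

- **(N)** *$R$ is non-recursive, with negation allowed, and $\mathcal C=\emptyset$;*
- **(H)** *$R$ is Horn, with recursion allowed, and $\mathcal C=\emptyset$;*
- **(I)** *$R$ is non-recursive and Horn, with integrity constraints allowed.*

### Previous work

Constrainedness originates in work on view updates [2]. Later papers treat indefinite explanations [3] and the computation of constrained explanations [4].

The only earlier proof of Theorem 1 that I know is in the appendix of [1]. It gives five reductions, with 12, 17, 13, 27 and 7 rules, and verifies each separately. The sixth, for Exist in class (I), is left to analogy. These reductions use the observation $\{\mathit{goal}\}$ and store the input formula in non-abducible facts, although the problems as stated allow only abducibles in $B$.

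I keep one idea from the proofs of Theorems 5 and 6 of [1]: one constant initially represents both truth values, and a replacement separates them. The upper bounds also follow the argument of [1].

### What is new

All of Theorem 1(b) follows from one stronger statement, whose setting belongs to all three classes.

**Theorem 2.** *There is a setting with a seven-rule non-recursive Horn program and no integrity constraints in which Check is coNP-hard and Exist is $\Sigma_2^P$-hard, even for $B=\emptyset$.*

The observation lists the gates of a circuit, so the program needs no machinery for iterating over clauses. Gates are checked by their truth table, which forces every wire to have a value. One rule handles the existential quantifier, and no rules are needed to exclude malformed explanations.

Sections 2 and 3 give the complete proof of Theorem 1. Section 4 shows that the simplification also covers the single-atom observation used in the reductions of [1].

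**Theorem 3.** *Theorem 1(b) holds with $O$ fixed to $\{\mathit{goal}\}$, and with $B$ still consisting only of abducibles.*

Section 5 corrects the tractability statement in [1, Theorem 7].

The only external complexity result used is the following. Deciding the truth of $\exists X\,\forall Y\,\varphi$, where $\varphi$ is built from the propositional variables $X\cup Y$ with $\neg,\wedge,\vee$, is $\Sigma_2^P$-complete [6, 7]. For $X=\emptyset$ it is coNP-complete [5].

## 2. The lower bounds

### The reduction

The abducible predicates are $p$, $q$ and $s$. The program $R_0$ is

$$
\begin{aligned}
\mathit{val}(V,0)&\leftarrow p(V,0).\\
\mathit{val}(V,1)&\leftarrow p(V,Z),\ q(Z).\\
\mathit{pin}(V)&\leftarrow s(V,T),\ \mathit{val}(V,T).\\
\mathit{nand}(V_1,V_2,V_3)&\leftarrow \mathit{val}(V_1,a),\ \mathit{val}(V_2,b),\ \mathit{val}(V_3,1-ab).
\end{aligned}
$$

The last line stands for four rules, one for each choice of $a,b\in\{0,1\}$. We say that $w$ *has value* $a$ if $\mathit{val}(w,a)$ is derived. We call the second argument of a $p$-atom, and the argument of a $q$-atom, its *label*.

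Given $\exists X\,\forall Y\,\varphi$, discard the variables that do not occur in $\varphi$, and write $\neg\varphi$ as a linear-size circuit of NAND gates. A gate is a triple $(u,v,w)$ of wires, with inputs $u,v$ and output $w$. The variables are the input wires, $\mathit{out}$ is the output wire, and every wire belongs to some gate.

A *run* is a map $\beta$ from wires to $\{0,1\}$ such that $\beta(\mathit{out})=1$ and $\beta(w)=1-\beta(u)\beta(v)$ for every gate $(u,v,w)$. Thus, for $\alpha:X\to\{0,1\}$,

$$\forall Y\,\varphi(\alpha,Y)\iff\text{no run extends }\alpha. \tag{1}$$

Regard the wires as constants other than 0 and 1. Put $B=\emptyset$ and

$$O=\{\mathit{val}(\mathit{out},1)\}\ \cup\ \{\mathit{nand}(u,v,w):(u,v,w)\text{ a gate}\}\ \cup\ \{\mathit{pin}(x):x\in X\}.$$

Since $F$ must be empty, we identify an explanation with its set $E$. The rules give the following necessary condition.

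> $(*)$ If $E$ explains $O$, then every wire has a value. Moreover, $E$ contains a $q$-atom, an atom $p(w,\cdot)$ for every wire $w$, and $s(x,0)$ or $s(x,1)$ for every $x\in X$.

For $\alpha:X\to\{0,1\}$, define

$$E_\alpha=\{q(0)\}\ \cup\ \{p(w,0):w\text{ a wire}\}\ \cup\ \{s(x,\alpha(x)):x\in X\}.$$

Under $E_\alpha$ every wire has both values, so $E_\alpha$ explains $O$.

### Correctness

**Lemma 4.** *Every constrained explanation $E$ equals some $E_\alpha$.*

*Proof.* The rules test only whether a label is 0 and whether two labels are equal. If $E$ had a label $c\neq0$, changing all occurrences of $c$ as a label to $\xi$ would therefore give another explanation. So all labels are 0, and $(*)$ gives $E\supseteq E_\alpha$ for some $\alpha$.

If $E$ had a further atom, we could change one argument of that atom to $\xi$. The result would still contain $E_\alpha$, and would explain $O$ because $R_0$ is Horn. Hence $E=E_\alpha$. ∎

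**Lemma 5.** *$E_\alpha$ is constrained if and only if no run extends $\alpha$.*

*Proof.* For any map $\beta$ from wires to $\{0,1\}$, let $E_{\alpha,\beta}$ be the replacement of $E_\alpha$ that changes $q(0)$ to $q(\xi)$, and changes $p(w,0)$ to $p(w,\xi)$ exactly when $\beta(w)=1$. Under $E_{\alpha,\beta}$, each wire $w$ has the single value $\beta(w)$. The three parts of $O$ then say that $\beta(\mathit{out})=1$, that $\beta$ respects every gate, and that $\beta$ extends $\alpha$. So $E_{\alpha,\beta}$ explains $O$ exactly when $\beta$ is a run extending $\alpha$.

It remains to show that every replacement $E'$ of $E_\alpha$ that explains $O$ has this form. The set $E_\alpha$ has just one $p$-atom for each wire and one $s$-atom for each $x\in X$. By $(*)$, therefore, only labels were changed. If $q(0)$ were unchanged, some $p(w,0)$ would have become $p(w,\xi)$, leaving $w$ without a value and contradicting $(*)$. So $q(0)$ was changed, and $E'=E_{\alpha,\beta}$ for some $\beta$. ∎

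*Proof of Theorem 2.* By the two lemmas and (1), a constrained explanation exists if and only if $\exists X\,\forall Y\,\varphi$ is true. When $X=\emptyset$ there is just one set $E_\alpha$, and it is a constrained explanation if and only if $\forall Y\,\varphi$ is true. Both $O$ and this set are computable in polynomial time. ∎

## 3. The upper bounds

*Testing an explanation takes polynomial time.* Let $K$ be the set of constants in $R,\mathcal C,B,O,E$. Let $k\ge1$ bound the number of variables in any rule or constraint, and let $D$ consist of $K$ and $k$ further constants. Compute the model stratum by stratum and evaluate $O$ and $\mathcal C$, with all variables ranging over $D$. Since the setting is fixed, this takes polynomial time.

Restricting to $D$ does not change the answer, even for unsafe rules or constraints. Indeed, each stage of the computation over the infinite domain is invariant under permutations of the constants that fix $K$ pointwise. Any tuple of at most $k$ constants can be moved into $D$ by such a permutation, keeping fixed the entries already in $D$. So a rule instance deriving an atom over $D$ can be chosen over $D$, as can a witness for an existential subformula with parameters in $D$. Induction on stages, and then on subformulas, proves the claim.

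*Check is in coNP.* A pair $(E,F)$ is a no-instance exactly when it is not an explanation, or when $(E',F)$ is an explanation for some replacement $E'$. We can guess $E'$ and perform both tests in polynomial time.

*Exist is in $\Sigma_2^P$.* Suppose an explanation uses a constant that does not occur in $R,\mathcal C,B,O$. Renaming all its occurrences to $\xi$ gives another explanation. So a constrained explanation uses only constants from $R,\mathcal C,B,O$, and has polynomial size because $\mathcal A$ is fixed. Guess it and call an oracle for Check.

This proves Theorem 1(a). Together with Theorem 2, it completes the proof of Theorem 1. ∎

## 4. A single observed atom

To prove Theorem 3, we place the observed atoms on the edges of a directed cycle. Each of the three classes can test that no edge is missing.

Write the observation of Section 2 as $O=\{r_0(\bar a_0),\dots,r_{m-1}(\bar a_{m-1})\}$. For each $r\in\{\mathit{val},\mathit{pin},\mathit{nand}\}$, add to $R_0$ the rule

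$$\mathit{edge}(I,J)\leftarrow d_r(I,J,\bar V,Z),\ r(\bar V).$$

Here $d_r$ is a new abducible predicate, and $\bar V$ is a tuple of distinct new variables. The last argument $Z$ is deliberately unused. Take new constants $c_0,\dots,c_{m-1}$, put $c_m=c_0$, and let

$$B_O=\{d_{r_i}(c_i,c_{i+1},\bar a_i,0):0\le i<m\}.$$

Complete the setting in one of three ways.

**(H)** Require the graph $\mathit{edge}$ to contain a directed cycle:

$$
\begin{aligned}
\mathit{path}(I,J)&\leftarrow\mathit{edge}(I,J).\\
\mathit{path}(I,L)&\leftarrow\mathit{path}(I,J),\ \mathit{edge}(J,L).\\
\mathit{goal}&\leftarrow\mathit{path}(I,I).
\end{aligned}
$$

**(I)** Require that there is an edge and that every edge is followed by an edge. Use the rule $\mathit{goal}\leftarrow\mathit{edge}(I,J)$ and the constraint

$$\forall I\,\forall J\,\bigl(\mathit{edge}(I,J)\to\exists L\ \mathit{edge}(J,L)\bigr).$$

**(N)** Express the same requirement with negation:

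$$
\begin{aligned}
\mathit{tail}(I)&\leftarrow\mathit{edge}(I,J).\\
\mathit{stuck}&\leftarrow\mathit{edge}(I,J),\ \mathbf{not}\ \mathit{tail}(J).\\
\mathit{goal}&\leftarrow\mathit{edge}(I,J),\ \mathbf{not}\ \mathit{stuck}.
\end{aligned}
$$

**Lemma 6.** *In each of these settings, the constrained explanations for the input $(B_O,\{\mathit{goal}\})$ are exactly the pairs $(E,\emptyset)$ where $E$ is a constrained explanation of $O$ in the setting of Section 2.*

*Proof.* If an explanation $(E,F)$ has a $d_r$-atom in $E$, changing that atom's last argument to $\xi$ leaves $\mathit{edge}$ unchanged. Such an explanation is not constrained.

So suppose $E$ contains only $p$-, $q$- and $s$-atoms. Then $\mathit{edge}$ is a subgraph of the cycle $c_0\to c_1\to\dots\to c_0$. Its $i$-th edge is present exactly when the $i$-th atom of $B_O$ is not in $F$ and $R_0\cup E$ derives $r_i(\bar a_i)$. A subgraph of a directed cycle meets any one of the three requirements if and only if it contains all the edges.

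Hence $(E,F)$ explains $\{\mathit{goal}\}$ if and only if $F=\emptyset$ and $E$ explains $O$. This equivalence also applies to every replacement of $E$, so it preserves constrainedness. ∎

Theorem 3 follows from Lemma 6, the reduction of Section 2, and Theorem 1(a). ∎

**Remark.** The conclusion of [1] asks about non-recursive Horn programs whose constraints mention only abducible predicates. Theorem 2 already gives both lower bounds for that class. They also hold for $O=\{\mathit{goal}\}$: in the constraint of (I), unfold $\mathit{edge}$ into its non-recursive definition in terms of $d_r,p,q,s$.

## 5. The tractable case

Theorem 7 of [1] states that Check and Exist are in P when $R$ is non-recursive Horn and $\mathcal C=\emptyset$, with $O$ part of the input. By Theorem 2, that statement implies P = NP. Its proof bounds the size of a derivation of one observed atom, whereas an observation may contain arbitrarily many. The following version holds. It is not needed for any result above.

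**Proposition 7.** *Fix an integer $m$ and a setting with $R$ non-recursive Horn and $\mathcal C=\emptyset$. On inputs with $|O|\le m$, both Check and Exist are in P.*

*Proof.* Derivation trees for $R$ have bounded depth and branching. So there is a constant $h$ such that, for every explanation $(E,F)$, some set $U\subseteq(B\cup E)\setminus F$ of at most $h$ abducibles suffices to derive $O$.

If $(E,F)$ is constrained, every atom of positive arity in $E$ lies in $U$, since otherwise we could replace one of its arguments. Thus $|E|\le h+|\mathcal A|$. To decide Check, reject any larger $E$, and otherwise test $(E,F)$ and its boundedly many replacements.

For Exist, let $(E,F)$ be constrained and put $F^*=B\setminus(U\cup E)$, so that $F^*\supseteq F$. Then $(E,F^*)$ is an explanation. It is constrained because, by monotonicity, a replacement that works with $F^*$ also works with $F$. Both $E$ and $B\setminus F^*$ have bounded size and, by Section 3, use only constants from $R,B,O$. It therefore suffices to run Check on polynomially many candidates. ∎

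Thus the conclusion of [1] that negation, recursion and integrity constraints are the sources of hardness is correct for bounded observations. For unrestricted observations, the full hardness is present without any of them.
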